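\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PG}{\mathrm{PG}}

\begin{document}

\title{The length of fractional MDS codes and additive extensions of Reed-Solomon codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study by how much an additive code attaining the fractional Singleton bound can exceed the length of a Reed-Solomon code. Let $Q$ be the size of the alphabet. Our main theorem determines exactly the greatest length of an additive MDS code, of dimension greater than six, which agrees with a subcode of a Reed-Solomon code in sufficiently many coordinates. It is $Q+3$ if the fractional part of the dimension lies in $(0,\frac16]$, it is $Q+2$ if it lies in $(\frac16,\frac12]$, and it is $Q+1$ otherwise. When the field of linearity is large, the theorem reaches every rate below one half, and at low rate it needs agreement in little more than $Q/2$ coordinates. At high rate the behaviour is quite different. Using subspace subcodes we show that, for fixed minimum distance $d$ and large extension degree, the longest fractional MDS codes have length $Q^{1+\Theta(1/d)}$.
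\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $Q=q^h$. An additive $[n,r/h,d]_q^h$ code is an $r$-dimensional $\F_q$-subspace of $\F_Q^n$ with minimum distance $d$. Throughout we write
$$
k=\lceil r/h\rceil,\qquad r=(k-1)h+r_0,\qquad s=h-r_0,
$$
so that $1\leqslant r_0\leqslant h$. Such a code satisfies $d\leqslant n-k+1$, see \cite{Huffman}, and it is {\em MDS} if equality holds. In other words, it is MDS if no non-zero codeword has $k$ zero coordinates. An MDS code is {\em integral} if $r_0=h$ and {\em fractional} otherwise. Fractional MDS codes are called quasi-MDS codes in \cite{BGMZ}, \cite{MR1} and \cite{MR2}.

Reed-Solomon codes have length $Q+1$. The MDS conjecture asserts that, with few exceptions, no non-trivial linear MDS code is longer; see \cite{Ball}, \cite{CH} and \cite{Fan} for the cases which have been proved. Its extension to integral additive codes is considered in \cite{AB} and \cite{BGL}. For fractional codes the situation is much less clear. Ball, Lavrauw and Popatia \cite{BLP} proved that, for $k\geqslant 2$,
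\begin{equation}\label{blp}
n\leqslant k-2+Q+\frac{Q-1}{q^{r_0}-1},
\end{equation}
and refinements were obtained in \cite{MR2}. They showed that (\ref{blp}) can be attained for $k=2$ and $k=3$, and asked for fractional MDS codes longer than Reed-Solomon codes in higher dimensions. Bartoli, Giannoni, Marino and Zhou \cite{BGMZ} found such codes by replacing one coordinate of a Reed-Solomon subcode with two or three new ones. These have length $Q+2$, with $r_0\leqslant h/2$, and length $Q+3$, with $r_0\leqslant h/6$. For $r_0=1$ the gap between these lengths and (\ref{blp}) is of order at least $Q/q$.

We will prove that these lengths, and the two thresholds $h/2$ and $h/6$, are best possible among all additive codes which retain enough coordinates of a Reed-Solomon subcode, however the other coordinates are chosen. Under the hypotheses of Theorem~\ref{main}, the greatest length is
\begin{equation}\label{answer}
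M(q,h,r_0)=\left\{\begin{array}{ll}
Q+1 & \mbox{if } r_0>h/2,\\
Q+2 & \mbox{if } h/6<r_0\leqslant h/2,\\
Q+3 & \mbox{if } r_0\leqslant h/6.
\end{array}\right.
\end{equation}
The closest earlier result is the theorem of Seroussi and Roth \cite{SR}. It states that, for $k\geqslant 4$, a linear MDS extension of a Reed-Solomon code of length at least $k+\lfloor (Q-1)/2\rfloor$ is again a Reed-Solomon code, up to equivalence. For large $q$ our hypothesis is asymptotically the same as theirs. The main step is Theorem~\ref{split}, which concerns additive groups of polynomials containing no polynomial that splits into distinct linear factors.

We will also see that nothing like (\ref{answer}) holds at high rate. By Theorem~\ref{long} there are fractional MDS codes of length
$$
q^{h+\lfloor s/(d-2)\rfloor}+1,
$$
and by Theorem~\ref{kbound} the term $s/(d-2)$ in the exponent is correct to within a factor of about two. These codes are subspace subcodes of Reed-Solomon codes, a construction which is due to Hattori, McEliece and Solomon \cite{HMS}.

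\section{Additive extensions of Reed-Solomon codes}

Let $P_m$ be the space of binary forms of degree $m$ over $\F_Q$, together with zero. Fix a vector representing each point of $\PG(1,Q)$, so that forms can be evaluated at points. When convenient we identify $P_m$ with the polynomials in one variable of degree at most $m$, the value at infinity being the coefficient of $x^m$.

Two additive codes are {\em equivalent} if one is obtained from the other by permuting the coordinates and applying an $\F_q$-linear bijection of $\F_Q$ in each coordinate.

\begin{definition}
Let $S$ be a subset of $\PG(1,Q)$. An additive $[n,r/h,d]_q^h$ code {\em extends a Reed-Solomon subcode on $S$} if its restriction to some $|S|$ coordinates is equivalent to
$$
\{(f(a))_{a\in S}\ |\ f\in V\},
$$
for some $\F_q$-subspace $V$ of $P_{k-1}$.
\end{definition}

No assumption is made about the subspace $V$ or about the remaining coordinates.

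The following construction is that of \cite{BGMZ}. We allow the three new coordinates to be of slightly different shapes, which removes a rounding loss and gives every $r_0\leqslant h/6$.

\begin{theorem}\label{construct}
If $3\leqslant k\leqslant Q$ and $1\leqslant r_0\leqslant h$ then there is an additive MDS code of length $M(q,h,r_0)$, with $r=(k-1)h+r_0$, which extends a Reed-Solomon subcode on $\F_Q$.
\end{theorem}

\begin{proof}
Let $V$ consist of the polynomials $f=\sum_{i=0}^{k-1}c_ix^i$ for which $c_{k-1}$ lies in a fixed $r_0$-dimensional $\F_q$-subspace of $\F_Q$. To the $Q$ values of $f$ we append $N=M(q,h,r_0)-Q$ coordinates. We regard each new coordinate as $h$ digits from $\F_q$, and use $r_0$ of the digits to record $c_{k-1}$. We will choose the other $s$ digits so that, if $j$ of the new coordinates are zero, then $\deg f\leqslant k-1-j$. A non-zero codeword then has at most $k-1$ zero coordinates.

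If $N=1$ there is nothing to do. If $N=2$ then $2s\geqslant h$, and we share the $h$ digits of $c_{k-2}$ between the two new coordinates.

If $N=3$ then $6s\geqslant 5h$. Write the digits of $c_{k-2}$ as $(u,v)$ if $h$ is even and as $(u,v,w)$ if $h$ is odd, where $u$ and $v$ have $\lfloor h/2\rfloor$ digits each. Record $u$, $v$ and $u+v$ in the three new coordinates, and if $h$ is odd record $w$ in the last two. Any two of the new coordinates now determine $c_{k-2}$. There remain $3s-\lceil 3h/2\rceil\geqslant h$ free digits, in which we record $c_{k-3}$.
\end{proof}

\section{Long fractional MDS codes of high rate}

In this section we start from a Reed-Solomon code over a field larger than the alphabet. Restricting its symbols to a subspace is the construction of \cite{HMS}, see also \cite{BGK}. What we add is the choice of parameters, together with the observation that one parity check costs only $h$ digits. For $d=3$ one obtains the usual partial spreads.

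\begin{theorem}\label{long}
If $3\leqslant d\leqslant Q$ and $1\leqslant r_0\leqslant h$ then there is an additive MDS code with minimum distance $d$, with $r=(k-1)h+r_0$, and with length
$$
n=q^{m}+1,\qquad\mbox{where}\quad m=h+\left\lfloor\frac{s}{d-2}\right\rfloor .
$$
\end{theorem}

\begin{proof}
Identify the alphabet with an $h$-dimensional $\F_q$-subspace $X$ of $\F_{q^m}$, and index the coordinates by $\F_{q^m}\cup\{\infty\}$. Let $C_0$ be the set of vectors $x\in X^n$ for which
$$
\sum_{t\in\F_{q^m}}x_tt^j=0\quad (0\leqslant j\leqslant d-3),\qquad
x_\infty+\sum_{t\in\F_{q^m}}x_tt^{d-2}=0 .
$$
These are the parity checks of a Reed-Solomon code over $\F_{q^m}$ with minimum distance $d$. The sum with $j=0$ lies in $X$, so the number of conditions over $\F_q$ is at most
$$
h+(d-2)m\leqslant (d-1)h+s .
$$
Putting $k=n-d+1$, we see that $C_0$ has dimension at least $kh-s=(k-1)h+r_0$. A subcode of exactly this dimension has minimum distance at least $d$, and so it is MDS.
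\end{proof}

For example, over $\F_8$ there is a $[17,40/3,4]_2^3$ MDS code. Over $\F_{256}$ there are fractional MDS codes of lengths $2049$, $1025$ and $513$ with minimum distance $4$, $5$ and $9$ respectively.

An integral MDS code with $d\geqslant 3$ has $k\leqslant Q-1$, see \cite{BLP}. Theorem~\ref{long} shows that this is far from true for fractional codes. The sphere-packing bound provides a substitute.

\begin{theorem}\label{kbound}
If there is an $[n,r/h,d]_q^h$ additive MDS code and $e$ is an integer with $1\leqslant e\leqslant (d-1)/2$ then
$$
k+2e\leqslant 2e\,q^{h+s/e}.
$$
In particular $n\leqslant d\,q^{h+s/e}$ for $e=\lfloor (d-1)/2\rfloor$.
\end{theorem}

\begin{proof}
Deleting coordinates, we obtain a code of size $q^r$, length $n'=k+2e$ and minimum distance $2e+1$. Hence
$$
\left(\frac{n'(Q-1)}{e}\right)^e\leqslant\binom{n'}{e}(Q-1)^e\leqslant q^{n'h-r}=Q^{2e}q^s ,
$$
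and the first bound follows since $Q\leqslant 2(Q-1)$. For the second, note that $n\leqslant n'+1$ when $e=\lfloor (d-1)/2\rfloor$.
\end{proof}

Taking $r_0=1$ in Theorem~\ref{long}, we have the following corollary.

\begin{cor}\label{exponent}
Fix $d\geqslant 3$ and let $N$ be the greatest length of a fractional MDS code over $\F_{q^h}$ with minimum distance $d$. Then, as $h\to\infty$,
$$
1+\frac1{d-2}-o(1)\leqslant\frac{\log N}{\log Q}\leqslant 1+\frac1{\lfloor (d-1)/2\rfloor}+o(1).
$$
\end{cor}

\section{Subspaces of forms and their annihilators}

We now prepare for the proof that (\ref{answer}) is an upper bound. By a {\em divisor} we mean a multiset of points of $\PG(1,Q)$, which we write additively. We denote the size of a divisor $D$ by $|D|$, and the least common multiple and greatest common divisor of $D$ and $E$ by $D\vee E$ and $D\wedge E$.

Fix $m$ and let $W$ be the dual of $P_m$ as a vector space over $\F_q$. Let $P(D)$ be the space of forms in $P_m$ which vanish on $D$, with multiplicities, and let $F(D)\subseteq W$ be its annihilator. If $|D|\leqslant m+1$ then
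$$
|P(D)|=Q^{m+1-|D|},\qquad |F(D)|=Q^{|D|}.
$$
Since $P(D)\cap P(E)=P(D\vee E)$, we have $F(D)+F(E)=F(D\vee E)$. Comparing dimensions,
\begin{equation}\label{meet}
F(D)\cap F(E)=F(D\wedge E)\qquad\mbox{whenever } |D\vee E|\leqslant m+1 .
\end{equation}
In particular, if $D_1,D_2,\ldots$ are pairwise disjoint divisors of total size at most $m+1$, then the sum of the $F(D_i)$ is direct.

The next lemma will show that a small subspace of $W$ can have large intersection with only very few of the $F(D)$.

\begin{lemma}\label{indep}
Let $X_1,X_2,\ldots$ be subspaces of a finite vector space $\Lambda$, with $|X_1|\geqslant|X_2|\geqslant\cdots$. If the sum of any $2j$ or fewer of them is direct then
$$
\sum_{i\geqslant j}(|X_i|-1)\leqslant (j!\,|\Lambda|)^{1/j}.
$$
\end{lemma}

\begin{proof}
Let $x$ denote the left-hand side. Choose $j$ non-zero vectors, one after another, from distinct subspaces. At each step at most $j-1$ subspaces are excluded, so there are at least $x$ choices. The sum of the chosen vectors determines them up to order. Thus $x^j\leqslant j!\,|\Lambda|$.
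\end{proof}

\section{Subspaces of forms which contain no split form}

From now on $\theta$ is a real number and we assume that one of the following two conditions holds. Here $Q_0$ is a sufficiently large absolute constant, and $q_0(\varepsilon)$ is a sufficiently large constant depending only on $\varepsilon>0$.

\begin{itemize}
\item[(A)] $\theta=\frac12+\varepsilon$ and $q\geqslant q_0(\varepsilon)$.
\item[(B)] $\theta=0.99$, $Q\geqslant Q_0$, and either $q\geqslant 4$ or $q^{r_0}\geqslant 8$.
\end{itemize}

A form of degree $m$ {\em splits in $S$} if it is non-zero and has $m$ distinct zeros in $S$. If $a\notin S$ then no form in $P(a)$ splits in $S$. We aim to prove that every large additive group with this property is contained in some such $P(a)$. We begin with quintics.

\begin{lemma}\label{quintic}
Let $S$ be a subset of $\PG(1,Q)$ with $|S|\geqslant\theta Q$ and let $K$ be an $\F_q$-subspace of $P_5$ with $|K|\geqslant q^{r_0}Q^4$. If no form in $K$ splits in $S$ then $K\subseteq P(a)$ for some $a\notin S$.
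\end{lemma}

\begin{proof}
If $K\subseteq P(a)$ then, since $|K|>Q^4$, the space $K$ meets every one-dimensional $\F_Q$-subspace of $P(a)$ non-trivially, and so $a\notin S$. We may therefore suppose that $K$ is contained in no $P(a)$, and look for a contradiction. All the implied constants below are absolute.

Write $|K|=\kappa Q^4$, so that $\kappa\geqslant q^{r_0}$. Let $\Lambda\subseteq W$ be the annihilator of $K$, which has size $Q^2/\kappa$, and let
$$
\ell(D)=|\Lambda\cap F(D)| .
$$
For $|D|\leqslant 6$, the annihilator of $K\cap P(D)$ is $\Lambda+F(D)$, which gives
\begin{equation}\label{size}
|K\cap P(D)|=\kappa\,Q^{4-|D|}\,\ell(D).
\end{equation}
Our supposition says that $\ell(a)\leqslant Q/q$ for every point $a$.

\medskip

{\em Step 1: removing exceptional points.}
Let $a_1$ and $a_2$ be two points at which $\ell$ takes its two largest values. The sum of any six of the $F(a)$ is direct, so Lemma~\ref{indep} with $j=3$ gives
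\begin{equation}\label{light}
\sum_{a\neq a_1,a_2}(\ell(a)-1)\leqslant 2Q^{2/3}.
\end{equation}
For a fixed point $a$, consider the subspaces $(\Lambda\cap F(a+b))/(\Lambda\cap F(a))$, where $b\neq a$. The sum of any four of them is direct. By Lemma~\ref{indep} with $j=2$, there is a point $b(a)$ such that
\begin{equation}\label{pairs}
\sum_{b\neq a,\,b(a)}(\ell(a+b)-\ell(a))\leqslant(2\,|\Lambda|\,\ell(a))^{1/2}\leqslant Q\,\ell(a)^{1/2}.
\end{equation}
The sum of any three of the $F(2b)$ is direct, so all but at most two points $b$ satisfy
\begin{equation}\label{double}
\ell(2b)\leqslant|\Lambda|^{1/3}\leqslant Q^{2/3}.
\end{equation}
Remove from $S$ the points $a_1$, $a_2$, $b(a_1)$, $b(a_2)$ and the exceptions to (\ref{double}). It remains true that no form in $K$ splits in $S$. Let $R$ be the complement of the new set $S$ in $\PG(1,Q)$, and let
$$
\sigma=|S|\geqslant\theta Q-6\geqslant Q/2,\qquad \rho=|R|=Q+1-\sigma .
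$$

\medskip

{\em Step 2: counting forms with four zeros in $S$.}
Let $B$ be a $4$-subset of $S$. By (\ref{size}), there are at least $\kappa-1$ non-zero forms in $K\cap P(B)$. Each of them has a fifth zero in $\PG(1,Q)$, counted with multiplicity, which must lie in $B$ or in $R$. Such a form determines $B$. By (\ref{size}) and (\ref{double}), at most $\kappa Q^{11/3}$ forms in $K$ have a double zero in $S$. Therefore
\begin{equation}\label{count}
(\kappa-1)\binom{\sigma}{4}\leqslant\kappa Q^{11/3}+\sum_{a\in R}N_a ,
\end{equation}
where $N_a$ is the number of non-zero forms in $K$ which vanish at $a$ and at four distinct points of $S$.

Let $T$ run through the $3$-subsets of $S$. Each form counted by $N_a$ lies in $P(a+T)$ for four sets $T$, so (\ref{size}) gives
\begin{equation}\label{Na}
4N_a\leqslant\sum_T(\kappa\,\ell(a+T)-1).
\end{equation}
To estimate this sum we count, for each $\lambda\in\Lambda$, the sets $T$ for which $\lambda\in F(a+T)$. There are three cases.

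If $\lambda\in F(a)$ then every $T$ is counted.

If $\lambda\in F(a+b)\setminus F(a)$ for some $b\in S$ then, by (\ref{meet}), $T$ must contain $b$. Thus at most $\binom{\sigma}{2}$ sets are counted.

In the remaining case, (\ref{meet}) shows that no two of the sets counted meet in exactly one point. These sets have odd size and even pairwise intersections, so their incidence vectors are linearly independent over $\F_2$, as in \cite{Berlekamp}. Thus at most $\sigma$ sets are counted.

Hence
\begin{equation}\label{triples}
\sum_T\ell(a+T)\leqslant\binom{\sigma}{3}\ell(a)+\binom{\sigma}{2}M_a+\sigma|\Lambda| ,
\end{equation}
where
$$
M_a=\sum_{b\in S}(\ell(a+b)-\ell(a)).
$$

\medskip

{\em Step 3: bounding the sum of the $M_a$.}
By (\ref{pairs}), $M_a\leqslant Q^{3/2}$ for $a\in\{a_1,a_2\}$. Since $\ell(a+b)\leqslant Q\,\ell(a)$, (\ref{pairs}) also gives $M_a\leqslant 2Q\,\ell(a)$ for every $a\in R$. With (\ref{light}), this implies
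$$
\sum_{a\in R}M_a\leqslant 2Q\rho+O(Q^{5/3}).
$$
On the other hand, the left-hand side counts the triples $(a,b,\lambda)$ with $a\in R$, $b\in S$, $\lambda\in\Lambda\cap F(a+b)$ and $\lambda\notin F(a)$. By (\ref{light}), at most $2\rho Q^{2/3}$ of them have $\lambda\in F(b)$. For the others, $\lambda$ determines $a$ and $b$, by (\ref{meet}). Therefore
\begin{equation}\label{Ma}
\sum_{a\in R}M_a\leqslant\min\{2Q\rho,\ Q^2/\kappa\}+O(Q^{5/3}).
\end{equation}

\medskip

{\em Step 4: the contradiction.}
Substitute (\ref{Na}) and (\ref{triples}) in (\ref{count}), and divide by $\kappa\binom{\sigma}{3}/4$. Using (\ref{light}) and (\ref{Ma}), we obtain
\begin{equation}\label{key}
\left(1-\frac1\kappa\right)(\sigma-\rho)\leqslant\ell(a_1)+\ell(a_2)+\frac3\sigma\min\left\{2Q\rho,\frac{Q^2}\kappa\right\}+\frac{6\rho Q^2}{\kappa\sigma^2}+O(Q^{2/3}).
\end{equation}

Under (A), the left-hand side of (\ref{key}) is at least $\varepsilon Q-O(1)$ and the right-hand side is at most $20Q/q+O(Q^{2/3})$. This is impossible for $q\geqslant q_0(\varepsilon)$.

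Under (B), we claim that
$$
\ell(a_1)+\ell(a_2)\leqslant\left(1-\frac1\kappa-\frac18\right)Q .
$$
If $q\geqslant 4$ then $\kappa\geqslant 4$ and the left-hand side is at most $Q/2$. If $q=3$ then $\kappa\geqslant 9$ and it is at most $2Q/3$. If $q=2$ then $\kappa\geqslant 8$, so $\ell(a_1)\ell(a_2)\leqslant|\Lambda|\leqslant Q^2/8$, and it is at most $3Q/4$. This proves the claim. Since $\sigma-\rho=Q+1-2\rho$ and $\kappa\geqslant 4$, (\ref{key}) now gives
$$
Q/8\leqslant 10\rho+O(Q^{2/3}).
$$
But $\rho\leqslant Q/100+7$, so this is impossible for $Q\geqslant Q_0$.
\end{proof}

\begin{theorem}\label{split}
Let $m\geqslant 5$, let $S$ be a subset of $\PG(1,Q)$ with $|S|\geqslant\theta Q+m-5$, and let $K$ be an $\F_q$-subspace of $P_m$ with $|K|\geqslant q^{r_0}Q^{m-1}$. If no form in $K$ splits in $S$ then $K\subseteq P(a)$ for some $a\notin S$.
\end{theorem}

\begin{proof}
We use induction on $m$, starting from Lemma~\ref{quintic}. Let $m\geqslant 6$ and let $b\in S$. Dividing the forms in $K\cap P(b)$ by the linear form which vanishes at $b$, we obtain a subspace of $P_{m-1}$ of size at least $|K|/Q$, in which no form splits in $S\setminus\{b\}$. By induction,
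$$
K\cap P(b)\subseteq P(b+a_b)
$$
for some point $a_b\notin S\setminus\{b\}$.

For distinct $b,b'\in S$, the space $K\cap P(b+b')$ has more than $Q^{m-3}$ elements. It is contained in $P((b+a_b)\vee(b'+a_{b'}))$, so this divisor has size at most three. Thus $b+a_b$ and $b'+a_{b'}$ have a point in common. This point is neither $b$ nor $b'$, so $a_b=a_{b'}\notin S$. Denote this common point by $a$.

Let $\Lambda$ be the annihilator of $K$. We have shown that $F(a)\subseteq\Lambda+F(b)$ for all $b\in S$. Suppose that there is a vector $u\in F(a)\setminus\Lambda$. Then the coset $u+\Lambda$ contains a non-zero vector $u_b\in F(b)$, for every $b\in S$. The sum of any six of the $F(b)$ is direct, so the sums of three distinct vectors $u_b$ are all different. They lie in one coset of $\Lambda$, whence
$$
\binom{|S|}{3}\leqslant|\Lambda|<Q^2 .
$$
This is false, since $|S|\geqslant Q/2$ and $Q$ is large. Therefore $F(a)\subseteq\Lambda$, that is, $K\subseteq P(a)$.
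\end{proof}

\begin{remark}
The constant $\frac12$ in (A) cannot be lowered in Theorem~\ref{split}. For $q$ odd, let $S$ be the set of non-zero squares and let $\gamma$ be a non-square. The polynomials $\sum c_ix^i$ in $P_m$ with $c_0=(-1)^m\gamma c_m$ form a subspace of size $Q^m$ with no common zero, and none of them splits in $S$.
\end{remark}

\section{A sharp bound for extensions of Reed-Solomon subcodes}

We can now prove the main theorem.

\begin{theorem}\label{main}
Suppose that {\rm (A)} or {\rm (B)} holds and that $k\geqslant 7$. If an $[n,r/h,d]_q^h$ additive MDS code extends a Reed-Solomon subcode on a set $S$ with $|S|\geqslant\theta Q+k$ then
$$
n\leqslant M(q,h,r_0).
$$
This bound is attained whenever $k\leqslant(1-\theta)Q$. If $r_0=h$ then the code is equivalent to a Reed-Solomon code.
\end{theorem}

\begin{proof}
That the bound is attained follows from Theorem~\ref{construct}.

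Since the code is MDS and $|S|\geqslant k$, a codeword is determined by its coordinates in $S$. We can therefore identify the code with a subspace $V$ of $P_{k-1}$, of codimension $s$ over $\F_q$. Let $R$ be the complement of $S$ in $\PG(1,Q)$ and let $I$ index the remaining coordinates. Then
$$
n=Q+1+|I|-|R| .
$$

For a non-empty subset $J$ of $I$, let $K_J$ be the subspace of $V$ on which the coordinates in $J$ vanish. Let $U_J$ be its annihilator in the dual $W$ of $P_{k-1}$, so that $U_J=\sum_{i\in J}U_i$. If $|J|\leqslant k$ then no non-zero form in $K_J$ has $k-|J|$ distinct zeros in $S$, and so $|K_J|\leqslant Q^{k-|J|}$. Also, $K_J$ has codimension at most $|J|h$ in $V$. Thus
\begin{equation}\label{dim}
|J|h\leqslant\dim U_J\leqslant|J|h+s .
\end{equation}
If $J$ and $J'$ are disjoint and $|J\cup J'|\leqslant k$, it follows that
\begin{equation}\label{overlap}
\dim(U_J\cap U_{J'})=\dim U_J+\dim U_{J'}-\dim U_{J\cup J'}\leqslant 2s<2h .
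\end{equation}

\medskip

{\em Step 1: attaching divisors to coordinates.}
For $i\in I$, we have $|K_i|\geqslant q^{r_0}Q^{k-2}$ and no form in $K_i$ splits in $S$. By Theorem~\ref{split} with $m=k-1$, there is a point $a_i\in R$ such that
$$
F(a_i)\subseteq U_i .
$$

For distinct $i,j\in I$ we define a divisor $D_{ij}$ of size two, supported on $R$, such that
$$
F(D_{ij})\subseteq U_{ij}.
$$
If $a_i\neq a_j$ then we put $D_{ij}=a_i+a_j$. If $a_i=a_j=a$ then $K_{ij}\subseteq P(a)$, and we identify $P(a)$ with $P_{k-2}$. We have $|K_{ij}|\geqslant q^{r_0}Q^{k-3}$, and no non-zero form in $K_{ij}$ has $k-2$ distinct zeros in $S$. By Theorem~\ref{split} with $m=k-2$, there is a point $b_{ij}\in R$, possibly equal to $a$, such that $K_{ij}\subseteq P(a+b_{ij})$. We put $D_{ij}=a+b_{ij}$.

By (\ref{overlap}), {\em disjoint pairs have different divisors}.

\medskip

{\em Step 2: coincidences among the points $a_i$.}
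If the $a_i$ are distinct then $|I|\leqslant|R|$ and $n\leqslant Q+1$. So suppose that $a_i=a_j=a$ for some $i\neq j$. Then $F(a)\subseteq U_i\cap U_j$, and (\ref{overlap}) gives $h\leqslant 2s$, that is, $r_0\leqslant h/2$.

No other point is repeated, for if $a_{i'}=a_{j'}\neq a$ with $i'\neq j'$ then $D_{ii'}=D_{jj'}$. Let $I_a$ be the set of indices $i$ with $a_i=a$, and let $N=|I_a|$. The other indices have distinct points, so the set
$$
R'=R\setminus\{a_l\ |\ l\in I\setminus I_a\}
$$
contains $a$ and has size $|R|-|I|+N$. Hence
\begin{equation}\label{length}
n=Q+1+N-|R'| .
\end{equation}
If $N=2$ then $n\leqslant Q+2$ and we are done. Suppose that $N\geqslant 3$.

\medskip

{\em Step 3: colouring the pairs in $I_a$.}
Give the pair $\{i,j\}\subseteq I_a$ the colour $b_{ij}$. This colour lies in $R'$. Indeed, if $b_{ij}=a_l$ with $l\notin I_a$, then $D_{ij}=D_{i'l}$ for any third element $i'$ of $I_a$.

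Two pairs of the same colour must meet, so we have a proper colouring of the Kneser graph on pairs. Each colour class is either a set of pairs through a common element, or the three pairs of a triangle. Let $u$ and $v$ be the numbers of classes of the two kinds, so that $u+v\leqslant|R'|$. Delete one common element for each class of the first kind. The remaining pairs are covered by the triangles, so if $N>u$ then
$$
\binom{N-u}{2}\leqslant 3v .
$$
If $v=0$ this gives $N\leqslant|R'|+1$. In general it gives $N\leqslant|R'|+2$, because $\binom{v+3}{2}>3v$. By (\ref{length}), $n\leqslant Q+3$, and $n\leqslant Q+2$ unless some colour class is a triangle.

\medskip

{\em Step 4: a triangle forces $r_0\leqslant h/6$.}
Suppose that $i,j,l\in I_a$ are distinct and that $D_{ij}=D_{il}=D_{jl}=D$. Let a bar denote the image in $W/F(D)$. Since $U_i$ and $U_j$ both contain $F(a)$, (\ref{dim}) gives $\dim U_{ij}\leqslant h+2s$. Thus $\dim\bar U_{ij}\leqslant 2s-h$, and likewise for the other two pairs. By (\ref{dim}) again, $\dim\bar U_{ijl}\geqslant h$. Adding the inequalities
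$$
\dim\bar U_{ij}+\dim\bar U_{il}\geqslant\dim\bar U_{ijl}+\dim\bar U_i,\qquad
\dim\bar U_i+\dim\bar U_{jl}\geqslant\dim\bar U_{ijl},
$$
we obtain $3(2s-h)\geqslant 2h$, which is $r_0\leqslant h/6$. This completes the proof of the bound.

\medskip

Finally, if $r_0=h$ then $V=P_{k-1}$ and $U_i=F(a_i)$, by (\ref{dim}). The $i$-th coordinate is then $f(a_i)$, up to an $\F_q$-linear bijection. The points $a_i$ are distinct by Step 2, so the code is equivalent to a Reed-Solomon code.
\end{proof}

The inequality in Step 4 is of a kind familiar from symmetrical multilevel diversity coding \cite{RYH}. Once Step 1 has located the new coordinates at a single point, they are solving a problem of that type.

Note that if $r_0>h/2$ then the codes in Theorem~\ref{main} satisfy $n\leqslant Q+1$, the bound of the MDS conjecture, whether or not they are integral.

\section{Conclusion}

We have given two answers to the question, raised in \cite{BLP}, of whether fractional MDS codes of large dimension can be longer than Reed-Solomon codes. At high rate they can be longer by a power of the alphabet size, Corollary~\ref{exponent}. At lower rates, a code which keeps enough coordinates of a Reed-Solomon subcode gains at most two coordinates, and Theorem~\ref{main} says exactly when it gains one and when it gains two.

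These results fall short of determining the greatest length of an arbitrary additive MDS code. In particular we do not prove the MDS conjecture for additive codes, since Theorem~\ref{main} says nothing about codes which are far from every Reed-Solomon subcode. The upper and lower exponents in Corollary~\ref{exponent} agree only for $d=3$. Moreover, condition (B) leaves out $(q,r_0)=(2,1)$, $(2,2)$ and $(3,1)$, for which inequality (\ref{key}) is too weak. Some lower bound on $k$ in Theorem~\ref{main} is necessary, as the codes with $k=2$ and $k=3$ in \cite{BLP} show, but we do not know that seven is the least possible.

The construction in Theorem~\ref{long} improves on the Reed-Solomon code only when $d\leqslant s+2$. It would be interesting to know whether, for large $Q$, the bound $n\leqslant M(q,h,r_0)$ holds for every additive MDS code with $k\geqslant 7$ and $d\geqslant\max\{7,s+3\}$. A counterexample of low rate would need a construction of an essentially new kind.

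\end{document}
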